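\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\F}{\mathcal{F}}

\title{A short proof of the local Tur\'an theorem\\ of Frankl, Huang and R\"odl}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p\ge 3$, and let $\F$ be a $3$-uniform hypergraph on $n$ vertices with a clique of size $p+1$ among any $2p+1$ vertices. Frankl, Huang and R\"odl proved the sharp bound $|\F|\ge(1/4-o(1))\binom n3$. Their proof depends on a flag algebra computation. We give a one-page counting proof that uses no outside result and shows $|\F|\ge (n-2p)^3/24$. A few more lines determine the exact minimum for large $n$. We also give a one-paragraph proof of their limit theorem for $r$-uniform hypergraphs.
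\end{abstract}

\section{Introduction}

Let $V$ be a set of $n$ vertices and $\F\subset\binom Vr$ an $r$-uniform hypergraph. A subset of $V$ is a \emph{clique} if all its $r$-subsets are edges, and it is \emph{independent} if none of them is. We write $\Delta(\F)$ for the largest number of edges through one vertex.

For $q\ge p\ge r\ge 2$, the hypergraph has \emph{property $(q,p)$} if each set of $q$ vertices contains a clique of size $p$. This holds vacuously when $n<q$, and it is preserved when vertices are deleted.

\begin{definition}
The smallest number of edges in an $n$-vertex $r$-uniform hypergraph with property $(q,p)$ is denoted by $T_r(n,q,p)$, and
$$t_r(q,p)=\lim_{n\to\infty}T_r(n,q,p)\Big/\binom nr.$$
\end{definition}

The limit exists by the usual averaging argument \cite{KNS}. Split $V$ into $a$ nearly equal parts and take all $r$-sets lying inside a part. Among any $ap+1$ vertices some $p+1$ share a part, so
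\begin{equation}\label{eq_upper}
t_r(ap+1,p+1)\le \frac1{a^{r-1}}.
\end{equation}
Tur\'an conjectured that equality holds for $r=3$ and $a=p=2$. This was recently disproved by Ma and Zhao \cite{MZ}, who showed that $t_3(5,3)<1/4$. Larger values of $p$ behave differently. Frankl \cite{F} proved that $t_3(2p+1,p+1)$ tends to $1/4$, and Frankl, Huang and R\"odl extended his result in two directions.

\begin{theorem}[\cite{FHR}]\label{thm_limit}
If $r,a\ge2$ are fixed integers, then $t_r(ap+1,p+1)\to 1/a^{r-1}$ as $p\to\infty$.
\end{theorem}

\begin{theorem}[\cite{FHR}]\label{thm_main}
If $p\ge 3$ is an integer, then $t_3(2p+1,p+1)=1/4$.
\end{theorem}

Non-integer values of $a$ were later studied in \cite{FGMS,FN}. K\"uhn and Sauermann \cite{KS} used a stability argument to determine $T_r(n,ap+1,p+1)$ when $p$ is large in terms of $r$ and $a$, and $n$ is large in terms of all three. This strengthens Theorem \ref{thm_limit}, but does not cover the small values of $p$ in Theorem \ref{thm_main}.

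Our main purpose is to give a simple proof of Theorem \ref{thm_main}. The proof in \cite{FHR} splits according to the parity of $p$. For odd $p$ it uses a Tur\'an density found by Mubayi and R\"odl \cite{MR}. For even $p$ it uses one that Baber and Talbot \cite{BT} obtained by computer, with flag algebras. The required configurations are then assembled from blow-ups and disjoint unions.

We reduce every $p$ directly to $p=3$. The new observation, Lemma \ref{lem_step}, is that a hypergraph with property $(2k+1,k+1)$ either has property $(2k-1,k)$ as well, or has a vertex of much larger degree than we need. This removes the flag algebras, the parity distinction, the blow-ups and the disjoint unions. The case $p=3$ is a short count in the spirit of \cite{MR}, which we carry out in full.

Section \ref{sec_limit} records a standard deletion lemma and deduces Theorem \ref{thm_limit} from it. Theorem \ref{thm_main} is proved in Section \ref{sec_3}, which needs only that lemma. The exact result and an open problem are in Section \ref{sec_cr}.

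\section{Proof of Theorem \ref{thm_limit}}\label{sec_limit}

By \eqref{eq_upper}, both theorems require only a lower bound. For that, it is enough to find a single vertex of large degree.

\begin{lemma}\label{lem_delete}
Let $c\ge0$. Suppose that every $r$-uniform hypergraph $\F$ on $n>ap$ vertices with property $(ap+1,p+1)$ satisfies $\Delta(\F)\ge c\,(n-ap)^{r-1}/(r-1)!$. Then every such hypergraph has at least $c\,(n-ap)^r/r!$ edges. In particular, $t_r(ap+1,p+1)\ge c$.
\end{lemma}

\begin{proof}
Repeatedly delete a vertex of maximum degree until $ap$ vertices remain. The number of edges removed is at least
\[
\frac{c}{(r-1)!}\sum_{j=1}^{n-ap}j^{r-1}\ \ge\ \frac{c\,(n-ap)^r}{r!}.\qedhere
\]
\end{proof}

The count of stars below is borrowed from K\"uhn and Sauermann \cite[Section 3]{KS}, where it is the first step in finding an almost complete vertex set. Combined with Lemma \ref{lem_delete} it already gives Theorem \ref{thm_limit}, with no structural analysis.

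\begin{proof}[Proof of Theorem \ref{thm_limit}]
Fix an integer $\ell\ge1$, put $s=(r-1)\ell$, and let $p\ge s$. Let $\F$ have property $(ap+1,p+1)$ and $n>ap$ vertices. Inside any $ap+1$ vertices, the proportion of $(s+1)$-sets that are cliques is at least
$$\rho=\binom{p+1}{s+1}\Big/\binom{ap+1}{s+1}.$$
By averaging, the same is true in $V$. An ordered clique of size $s+1$ consists of a vertex $v$ followed by $\ell$ blocks of $r-1$ vertices, each forming an edge with $v$. Counting ordered cliques therefore gives
$$n\big((r-1)!\,\Delta(\F)\big)^{\ell}\ \ge\ \rho\, n(n-1)\cdots(n-s)\ \ge\ \rho\, n\,(n-ap)^{(r-1)\ell}.$$
By Lemma \ref{lem_delete}, $t_r(ap+1,p+1)\ge\rho^{1/\ell}$. As $p\to\infty$ we have $\rho\to a^{-s-1}$, so
$$\liminf_{p\to\infty}\,t_r(ap+1,p+1)\ \ge\ a^{-(r-1)-1/\ell}.$$
Since $\ell$ is arbitrary, the theorem follows from \eqref{eq_upper}.
\end{proof}

\section{The $3$-uniform case}\label{sec_3}

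From now on $\F\subset\binom V3$, and $P_k$ stands for property $(2k+1,k+1)$. Given $S\subset V$, assign to each pair $xy$ of vertices outside $S$ the \emph{weight}
$$w(xy)=|\{v\in S:\{v,x,y\}\in\F\}|.$$
The sum $W(S)$ of all the weights counts the edges with exactly one vertex in $S$. Hence
\begin{equation}\label{eq_degree}
\Delta(\F)\ge W(S)/|S|.
\end{equation}

\begin{lemma}\label{lem_step}
Let $k\ge3$ and $n>2k$. If $\F$ has $P_k$ but not $P_{k-1}$, then $\Delta(\F)\ge (n-2k)^2/5$.
\end{lemma}

\begin{proof}
Take a set $S$ of $2k-1$ vertices with no clique of size $k$. For any pair $xy$ outside $S$, the set $S\cup\{x,y\}$ contains a clique of size $k+1$. This clique has at most $k-1$ vertices in $S$, so it consists of $x$, $y$ and exactly $k-1$ vertices of $S$. Thus $w(xy)\ge k-1$, and \eqref{eq_degree} gives
\[
\Delta(\F)\ \ge\ \frac{k-1}{2k-1}\binom{n-2k+1}2\ \ge\ \frac25\cdot\frac{(n-2k)^2}{2}.\qedhere
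\]
\end{proof}

The next lemma is not new. It is the link argument of de Caen and F\"uredi \cite{dCF}, as applied by Mubayi and R\"odl \cite{MR}. The inequality for weights belongs to the weighted Tur\'an theory of \cite{BoT,FK}, and the induction that proves it appears in complementary form in \cite[Section 2]{Fang}.

\begin{lemma}\label{lem_base}
If $\F$ has $P_3$ and $S$ is an independent $4$-set, then $W(S)\ge (n-4)(n-6)/2$.
\end{lemma}

\begin{proof}
For distinct $x,y,z\notin S$, the set $S\cup\{x,y,z\}$ contains a clique of size $4$. As $S$ is independent, this clique has one or two vertices in $S$. Accordingly, three or two of its edges have exactly one vertex in $S$, so
\begin{equation}\label{eq_triangle}
w(xy)+w(xz)+w(yz)\ge2.
\end{equation}
We show by induction on $m$ that the pairs inside any $m$-set $U\subset V\setminus S$ have total weight at least $m(m-2)/2$. This is clear if no pair in $U$ has weight $0$, which includes the cases $m\le1$. If a pair $xy$ in $U$ has weight $0$, then \eqref{eq_triangle} gives $w(xz)+w(yz)\ge2$ for every other $z\in U$. By the induction hypothesis for $U\setminus\{x,y\}$, the total weight is at least
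$$2(m-2)+\frac{(m-2)(m-4)}2=\frac{m(m-2)}2.$$
Now take $U=V\setminus S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $\F$ have $P_p$ and $n>2p$ vertices. Let $k$ be the least integer with $3\le k\le p$ for which $\F$ has $P_k$.
\begin{itemize}
\item If $k>3$, then $\Delta(\F)\ge(n-2k)^2/5$ by Lemma \ref{lem_step}.
\item If $k=3$ and some $4$-set is independent, then $\Delta(\F)\ge(n-4)(n-6)/8$ by Lemma \ref{lem_base} and \eqref{eq_degree}.
\item If no $4$-set is independent, then averaging over $4$-sets gives $|\F|\ge\frac14\binom n3$, so $\Delta(\F)\ge 3|\F|/n\ge(n-1)(n-2)/8$.
\end{itemize}
In every case $\Delta(\F)\ge(n-2p)^2/8$. Lemma \ref{lem_delete}, with $r=3$, $a=2$ and $c=1/4$, now gives $|\F|\ge(n-2p)^3/24$ and $t_3(2p+1,p+1)\ge1/4$. The reverse inequality is \eqref{eq_upper}.
\end{proof}

\section{Concluding Remarks}\label{sec_cr}

Lemma \ref{lem_step} has the constant $1/5$ where $1/8$ would have sufficed, and this slack yields an exact result. Let
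$$f(n)=\binom{\lfloor n/2\rfloor}3+\binom{\lceil n/2\rceil}3$$
be the number of edges in the construction with two cliques.

\begin{proposition}\label{prop_exact}
For every $p\ge3$ and all sufficiently large $n$,
$$T_3(n,2p+1,p+1)=f(n).$$
\end{proposition}

For $p=3$ this follows from a theorem of Fang \cite{Fang}, and for large $p$ it is contained in \cite{KS}. We know of no earlier proof that covers all $p\ge3$. The first half of the argument deletes four vertices at a time, as in Keevash and Mubayi \cite{KM} and in \cite{Fang}. The second half is a progressive induction in the sense of Simonovits.

\begin{proof}
We first show, by induction on $n$, that $|\F|\ge f(n)$ whenever $\F$ has both $P_2$ and $P_3$. For $n\le4$ we have $f(n)=0$, so let $n\ge5$. If no $4$-set is independent, then $|\F|\ge\frac14\binom n3\ge f(n)$. Otherwise let $S$ be an independent $4$-set and put $m=n-4$. By $P_2$, each vertex outside $S$ forms an edge with two vertices of $S$. Together with Lemma \ref{lem_base}, this shows that at least $m+m(m-2)/2=m^2/2$ edges meet $S$. Since
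$$f(n)-f(m)=\lfloor m/2\rfloor^2+\lceil m/2\rceil^2=\lceil m^2/2\rceil,$$
deleting $S$ completes the induction.

Now put $D(n)=f(n)-T_3(n,2p+1,p+1)$, a nonnegative integer. Suppose that $n\ge10p$ and $D(n)>0$, and let $\F$ be an $n$-vertex hypergraph with $P_p$ and the fewest edges. Then $\F$ fails $P_2$ or $P_3$, so it has $P_k$ but not $P_{k-1}$ for some $3\le k\le p$. By Lemma \ref{lem_step},
$$\Delta(\F)\ge\frac{(n-2p)^2}5>\frac{n^2}8>\binom{\lfloor (n-1)/2\rfloor}{2}=f(n)-f(n-1).$$
Deleting a vertex of maximum degree shows that $D(n)<D(n-1)$. Thus for each $n\ge10p$, either $D(n)=0$ or $D(n)<D(n-1)$. It follows that $D(n)=0$ for all large $n$.
\end{proof}

For $r=3$ and any $a\ge2$, inequality \eqref{eq_upper} is strict when $p=2$ by \cite{MZ}, and it is an equality for large $p$ by \cite{KS}. When $a=2$, Theorem \ref{thm_main} shows that equality begins exactly at $p=3$.

\begin{problem}
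For $a\ge3$, find the least $p_0$ such that $t_3(ap+1,p+1)=1/a^2$ for all $p\ge p_0$. Is $p_0$ bounded independently of $a$?
\end{problem}

\end{document}
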